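\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dbar}{\bar{\partial}}

\DeclareMathOperator{\Ker}{Ker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Identification of two Frobenius manifolds]
{A Finite Dimensional Identification of the Two Frobenius Manifolds
of a K\"ahler Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao and Zhou identified the Frobenius supermanifolds defined by the de Rham
and the Dolbeault dGBV algebras of a closed K\"ahler manifold.
We give a short proof, by showing that both potentials come from inverting
one real polynomial map, built from the cup product and the Lefschetz
operator $\Lambda$. Equality, reality and convergence of the potentials
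then follow together from the ordinary inverse function theorem.
\end{abstract}
\maketitle

Mirror symmetry predicts that Frobenius manifolds of quite different origins
are isomorphic. One source of such manifolds is the construction of
Barannikov-Kontsevich \cite{Bar-Kon}, which Manin \cite{Man} set up for
differential Gerstenhaber-Batalin-Vilkovisky (dGBV) algebras.
The forms on a closed K\"ahler manifold $X$ carry two dGBV structures,
one with differential $\dbar$ and one with differential $d$.
Cao-Zhou \cite{Cao-Zho1, Cao-Zho2} proved that each defines a Frobenius
supermanifold, and that the second is the real part of the first.

Their proof takes place among differential forms. They fix a gauge,
solve two Maurer-Cartan equations simultaneously by an induction with
Green's operators, and obtain convergence from the elliptic estimates of
Kodaira-Spencer-Kuranishi theory.
More recently Cirici-Horel \cite[Theorem 4.4]{Cir-Hor} proved a cochain
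level version of the identification, using Green's operators together with
a formality theorem for mixed Hodge complexes.

In this paper we pass to cohomology instead. For either differential
$\delta$, the second operator of the dGBV algebra is $[\Lambda, \delta]$.
Hence, for any normalized Maurer-Cartan solution $\Gamma$, the form
$e^{-z\Lambda}e^{\Gamma/z}$ is $\delta$-closed, and its logarithm has at most
a simple pole in $z$. This yields a finite system of polynomial equations in
the cohomology ring, which determines the potential and in which $\delta$
does not appear. No gauge is fixed, no solutions are compared, and nothing is
estimated. Apart from the construction which defines the two objects, we use
only the Hodge theorem and the K\"ahler identities.
As a by-product, the Frobenius supermanifold depends only on the cohomology
ring, its integral and the K\"ahler class.

The ingredients have a history. The class of $e^{\Gamma/z}$ is the period map
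of Barannikov \cite{Bar}. Exponentiating the contraction with a Poisson
bi-vector to remove the Koszul bracket or the Koszul operator is an idea of
Sharygin-Talalaev \cite{Sha-Tal}, Fiorenza-Manetti \cite{Fio-Man} and
Dotsenko-Shadrin-Vallette \cite{DSV1}. Guan-Muro \cite{Gua-Mur} showed that
this trivialization of the Koszul operator produces no operations beyond the
cup product, and a change of trivialization acts through Givental's group by
Khoroshkin-Markarian-Shadrin \cite{KMS} (see also \cite{DSV2}).
Our formula can be read as an instance of that principle, with $e^{z\Lambda}$
as the group element, although we rely on none of these results.
To our knowledge, the reduction to a polynomial map and its use for the
theorem of Cao and Zhou are new.

\section{Frobenius supermanifolds from dGBV algebras}

This section fixes the construction to which the theorem refers.
The Koszul sign rule is in force throughout.

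\subsection{dGBV algebras and integrals}
Let $\cA$ be a supercommutative algebra with unit over $\mathbb{R}$ or
$\mathbb{C}$. If $D$ is a differential operator of order at most two on $\cA$
with $D1 = 0$, and $f$ is even, then
$D(f^k) = kf^{k-1}Df + \binom{k}{2}f^{k-2}Q_D(f)$, where
$Q_D(f) = D(f^2) - 2f\,Df$. So, as formal series,
\begin{equation} \label{eqn:exp}
De^f = \bigl(Df + \tfrac{1}{2}Q_D(f)\bigr)e^f.
\end{equation}

A {\em dGBV structure} on $\cA$ consists of an odd derivation $\delta$ and an
odd operator $\Delta$ of order at most two, with $\Delta 1 = 0$ and
$\delta^2 = \Delta^2 = \delta\Delta + \Delta\delta = 0$.
Its Gerstenhaber bracket is the deviation of $\Delta$ from a derivation
(Koszul \cite{Kos}); for even $f$ one has $[f \bullet f] = Q_\Delta(f)$.
An {\em integral} is a linear functional with
\begin{equation} \label{eqn:int}
\int \delta a \wedge b = (-1)^{|a|+1}\int a \wedge \delta b, \qquad
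\int \Delta a \wedge b = (-1)^{|a|}\int a \wedge \Delta b.
\end{equation}
It is {\em nice} if $(a, b) = \int a \wedge b$ is nondegenerate on
$H = H(\cA, \delta)$.

\subsection{The potential}

\begin{theorem}[{\cite{Bar-Kon}, \cite[\S 6]{Man}; see also
\cite[\S 4.3]{Cao-Zho3}}] \label{thm:construction}
Suppose that $H$ is finite dimensional, that $\cA$ has a nice integral, and
that the inclusions $(\Ker \Delta, \delta) \subset (\cA, \delta)$ and
$(\Ker \delta, \Delta) \subset (\cA, \Delta)$ are quasi-isomorphisms.
Let homogeneous elements $e_0 = 1, e_1, \ldots$ of
$\Ker \delta \cap \Ker \Delta$ represent a basis of $H$, let $x^j$ be the dual
supercoordinates, and put $x = \sum x^je_j$. Then the equation
\begin{equation} \label{eqn:MC}
\delta \Gamma + \tfrac{1}{2}[\Gamma \bullet \Gamma] = 0
\end{equation}
has a solution $\Gamma = x + \Delta B$, where $B \in \cA[[x^j]]$ is odd,
of order at least two in the $x^j$, and independent of $x^0$.
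Any such {\em normalized} solution makes $H$ a formal Frobenius supermanifold
with flat coordinates $x^j$, metric $(\cdot, \cdot)$, unit $e_0$ and potential
$$\Phi = \int \tfrac{1}{6}\Gamma^3 - \tfrac{1}{2}\,\delta B \wedge \Delta B.$$
\end{theorem}

The product encoded by $\Phi$ is the one carried over from the cohomology of
$\delta + [\Gamma \bullet \cdot]$ by $c \mapsto \partial_c\Gamma$, where
$\partial_c$ is the constant vector field defined by $c$.
We shall need the following standard computation.

\begin{lemma} \label{lm:gradient}
For $c$ in the span of the $e_j$, we have
$\partial_c \Phi = \frac{1}{2}\int c \wedge \Gamma^2$.
\end{lemma}

\begin{proof}
Multiplying $c$ by an odd constant if necessary, we may take $\partial_c$ to be
even. With $B' = \partial_c B$,
$$2\,\partial_c\Phi = \int (c + \Delta B') \wedge \Gamma^2
- \int \delta B' \wedge \Delta B - \int \delta B \wedge \Delta B'.$$
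The last two integrals are equal by (\ref{eqn:int}).
Since $\Delta\Gamma = 0$, equation (\ref{eqn:MC}) reads
$\Delta(\Gamma^2) = -2\delta\Delta B$. Hence
$\int \Delta B' \wedge \Gamma^2 = 2\int B' \wedge \delta\Delta B
= 2\int \delta B' \wedge \Delta B$, and the terms containing $B'$ cancel.
\end{proof}

\section{Frobenius supermanifolds modelled on de Rham and Dolbeault cohomology}

Let $(X, \omega)$ be a closed K\"ahler manifold of complex dimension $n$,
let $\cA$ be its algebra of complex valued forms, and let $\Lambda$ be the
adjoint of $\omega \wedge \cdot\,$. Locally $\Lambda$ is a sum of products of
two contractions with real vector fields. So it is real, it has order at most
two on the algebra $\cA$, and $\Lambda 1 = 0$, $\Lambda^{n+1} = 0$.
From now on
$$\delta = d \ \text{ or } \ \dbar, \qquad \Delta = [\Lambda, \delta].$$

\subsection{Hodge theory}
By the K\"ahler identities \cite[Chapter 0, \S 7]{Gri-Har}, $\Delta$ equals
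$\sqrt{-1}(\dbar^* - \partial^*)$ if $\delta = d$, and $-\sqrt{-1}\partial^*$ if
$\delta = \dbar$. These are the two operators of \cite{Cao-Zho2}.
The same identities show that $\Delta^2 = 0$, that $\Delta$ anticommutes with
$\delta$ and $\delta^*$ and commutes with $\Lambda$, and that the Laplacians
$\square_\delta$ and $\square_\Delta$ are positive multiples of the Hodge
Laplacian, which commutes with $\Lambda$.

Let $\cH$ be the space of harmonic forms and $p: \cA \to \cH$ the orthogonal
projection. Neither depends on $\delta$, and both are real.
By the Hodge theorem, $p$ induces an isomorphism $H(\cA, \delta) \cong \cH$, and
\begin{equation} \label{eqn:p}
p\delta = \delta p = p\Delta = \Delta p = 0, \qquad p\Lambda = \Lambda p.
\end{equation}
Give $\cH$ the product $a \cdot b = p(a \wedge b)$. Since a $\delta$-closed form
differs from its projection by a $\delta$-exact one,
\begin{equation} \label{eqn:hom}
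p: (\Ker \delta, \wedge) \to (\cH, \cdot) \ \text{ is a homomorphism of
algebras.}
\end{equation}
This is the classical identification of the de Rham and Dolbeault cohomology
rings. Finally, the Hodge star preserves $\cH$. So $\int_X a \wedge b$ is
nondegenerate on $\cH$, and $\int_X c \wedge a = \int_X c \wedge pa$ for
$c \in \cH$, $a \in \cA$.

\subsection{The two dGBV algebras}
The next result is due to Cao-Zhou \cite{Cao-Zho1, Cao-Zho2}.
We include a proof for completeness.

\begin{proposition} \label{prop:dGBV}
For both choices of $\delta$, $(\cA, \delta, \Delta, \int_X)$ satisfies the
hypotheses of Theorem \ref{thm:construction}.
\end{proposition}

\begin{proof}
As the commutator of $\Lambda$ with a derivation, $\Delta$ has order at most
two and kills $1$. The first identity in (\ref{eqn:int}) is Stokes' theorem.
A contraction of $a \wedge b$ with a vector has no component of top degree.
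Using this twice gives $\int_X \Lambda a \wedge b = \int_X a \wedge \Lambda b$,
and the second identity follows from the first.
On $\Ker p$, the operator $\delta^*\square_\delta^{-1}$ is a contracting homotopy
for $\delta$ which preserves $\Ker \Delta$. So $(\Ker \Delta, \delta)$ and
$(\cA, \delta)$ both have cohomology $\cH$. The same holds with $\delta$ and
$\Delta$ exchanged.
\end{proof}

We take the $e_j$ to be a basis of real harmonic forms, the same for both
differentials. The {\em Dolbeault} Frobenius supermanifold is the one defined
by $\delta = \dbar$. The {\em de Rham} one is defined over $\mathbb{R}$ by
$\delta = d$ on real forms; a normalized solution for it is also one for
$(\cA, d, \Delta)$.

\section{Comparison of the two Frobenius supermanifolds}

Let $z$ be an even variable. A {\em series} will mean a formal power series in
the $x^j$ whose coefficients are Laurent polynomials in $z$ with values in
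$\cA$ or $\cH$. It is {\em regular} if no negative power of $z$ occurs.
We write $\exp$ for the exponential in the algebra $(\cH, \cdot)$.

\subsection{A polynomial map}
Write the elements of the finite dimensional superspace
$V = \bigoplus_{k=-1}^{n} z^k\cH$ as $u = y/z + v$, where $y \in \cH$ and $v$ is
a polynomial in $z$ of degree at most $n$. Set
$$E(u) = e^{z\Lambda}\bigl(\exp(y/z) \cdot (1 + v)\bigr),$$
and let $F(u) \in V$ consist of the terms of $E(u) - 1$ in
$z^{-1}, \ldots, z^n$. Since $\Lambda^{n+1} = 0$, the coefficient of each power
of $z$ in $E(u)$ is a polynomial in $u$. These polynomials are real, and they
do not involve $\delta$.

\begin{lemma} \label{lm:inverse}
The equation $F(u) = x/z$ has a unique even solution $u(x) \in V[[x^j]]$ without
constant term. It is real, and it converges for small even $x^j$ and all odd
$x^j$.
\end{lemma}

\begin{proof}
We have $F(0) = 0$, and the linear part of $F$ is the truncation of
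$u \mapsto e^{z\Lambda}u$. This is the identity plus an operator raising the
power of $z$, so it is invertible. The lemma is therefore the inverse function
theorem, formal and analytic, for the real polynomial map $F$.
(The odd variables cause no difficulty. They generate a finite dimensional
Grassmann algebra $G$. Multiply them by a small scalar, and apply the ordinary
theorem on the even part of $G \otimes V$.)
\end{proof}

\subsection{Passage to cohomology}
Let $\Gamma$ be any normalized solution, for either $\delta$.
The following lemma is the Hopf-Cole substitution, with $\Lambda$ in the role
of the Laplacian.

\begin{lemma} \label{lm:heat}
We have $e^{-z\Lambda}e^{\Gamma/z} = e^{W/z}$, where $W$ is a regular,
$\delta$-closed series without constant term in the $x^j$.
\end{lemma}

\begin{proof}
The series $e^{-tz\Lambda}e^{\Gamma/z}$ has constant term $1$, so it equals
$e^{W_t/z}$ for a unique series $W_t$ without constant term, whose coefficients
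are polynomial in $t$. By (\ref{eqn:exp}),
$$\partial_tW_t = -z\Lambda W_t - \tfrac{1}{2}Q_\Lambda(W_t),
\qquad W_0 = \Gamma.$$
This expresses each Taylor coefficient in $t$ through the preceding ones with
no division by $z$. So $W = W_1$ is regular.
Next, $[\Lambda, \delta] = \Delta$ and $[\Lambda, \Delta] = 0$ give
$e^{z\Lambda}\delta e^{-z\Lambda} = \delta + z\Delta$. By (\ref{eqn:exp}) and
(\ref{eqn:MC}),
$$e^{z\Lambda}\delta e^{W/z} = (\delta + z\Delta)e^{\Gamma/z}
= z^{-1}\bigl(\delta\Gamma + z\Delta\Gamma
+ \tfrac{1}{2}[\Gamma \bullet \Gamma]\bigr)e^{\Gamma/z} = 0.$$
Since $\delta$ is a derivation, $\delta W = 0$.
\end{proof}

\begin{proposition} \label{prop:main}
With $u(x)$ as in Lemma \ref{lm:inverse}, we have $p(e^{\Gamma/z}) = E(u(x))$.
\end{proposition}

\begin{proof}
Put $J = p(e^{\Gamma/z})$. Since $p\Delta = 0$,
\begin{equation} \label{eqn:J}
J = 1 + \frac{x}{z} + \frac{p(\Gamma^2)}{2z^2} + O(z^{-3}).
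\end{equation}
Apply $p$ to Lemma \ref{lm:heat}. By (\ref{eqn:p}) and (\ref{eqn:hom}),
$$e^{-z\Lambda}J = \exp(w/z), \qquad \text{where $w = pW$ is regular.}$$
Let $y = w|_{z=0}$, and define $v$ by
$$1 + v = \exp\bigl((w - y)/z\bigr) = \exp(-y/z) \cdot e^{-z\Lambda}J.$$
The first expression shows that $v$ is regular. The second shows that it has
degree at most $n$ in $z$, because $\Lambda^{n+1} = 0$ and $J$ has no positive
powers of $z$. Thus $u = y/z + v$ is an even element of $V[[x^j]]$ without
constant term, and $J = E(u)$. Now (\ref{eqn:J}) says that $F(u) = x/z$.
Hence $u = u(x)$.
\end{proof}

\subsection{The identification}
We can now prove the theorem of Cao and Zhou.

\begin{theorem} \label{thm:main}
Let $X$ be a closed K\"ahler manifold. Its de Rham and Dolbeault dGBV algebras
have the same potential $\Phi$, for all choices of normalized solutions, and
$\Phi$ is real and convergent. Consequently complex conjugation of harmonic
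forms is a real structure on the Dolbeault Frobenius supermanifold, and the
Hodge isomorphism identifies its real part with the de Rham Frobenius
supermanifold.
\end{theorem}

\begin{proof}
Let $E_{-2}$ be the coefficient of $z^{-2}$ in $E$. By Lemma \ref{lm:gradient},
Proposition \ref{prop:main} and (\ref{eqn:J}),
\begin{equation} \label{eqn:formula}
\partial_c\Phi = \frac{1}{2}\int_X c \wedge p(\Gamma^2)
= \int_X c \wedge E_{-2}(u(x)), \qquad c \in \cH.
\end{equation}
The right side depends on neither $\delta$ nor $\Gamma$, and for real $c$ it is
real and convergent by Lemma \ref{lm:inverse}. As $\Phi(0) = 0$, the same is
true of $\Phi$. The two structures also share the flat coordinates $x^j$, the
unit $e_0$ and the real metric $\int_X e_j \wedge e_k$.
So, near $0 \in \cH$, the Dolbeault Frobenius supermanifold is the
complexification of the de Rham one.
\end{proof}

\begin{remark}
On $\cH$, the operator $\Lambda$ is the unique one which completes
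multiplication by $[\omega]$ and the grading to an $\mathfrak{sl}_2$-triple.
So (\ref{eqn:formula}) shows that $\Phi$ depends only on the graded ring
$H^*(X, \mathbb{R})$, its integral and the class $[\omega]$.
The proof in \cite{Cao-Zho2} gives information of another kind, namely a
convergent form $\Gamma$ solving both Maurer-Cartan equations.
We neither use nor reprove that auxiliary statement.
\end{remark}

\begin{remark}
The potential need not be cubic, so the structure differs from the trivial one
of \cite{Gua-Mur}. Let $X$ be a curve of genus $g$ and area $1$.
Keep only the coordinates dual to $\cH^1$, and put $q = \int_X x \wedge x$.
Then $x \cdot x = q\omega$ and $\Lambda\omega = 1$, and one finds
$$u(x) = \frac{x - q/2}{z}, \qquad
E_{-2}(u(x)) = \frac{q\omega}{2} - \frac{qx}{2} - \frac{q^2}{8}.$$
Hence $\Phi$ restricts to $-q^2/8$ on $\cH^1$, which is nonzero for $g \geq 2$.
\end{remark}

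\end{document}
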